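\documentclass[aip,apl,reprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Mode capacity and optimal power of nematicon waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how many modes a nematicon guides in an unbiased planar cell, and at which power they best tolerate a wandering guide. Within the paraxial model with saturable reorientation, we prove explicit bounds on the mode number at every power and an exact asymptotic law for thick cells, where modes of any prescribed order are guided. Their mixing by walk-off variations initially decreases with power. In thick cells it is weakest, for all these modes at once, when the director on the axis is rotated by $24.6^\circ$.
\end{abstract}

\maketitle

A spatial soliton writes a graded-index channel that can carry a second, weak beam~\cite{Kivshar}. In nematic liquid crystals such solitons, or {\em nematicons}, form at milliwatt powers, and their channels have been used to confine and route optical signals~\cite{Peccianti,Review}.

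Because reorientation is nonlocal, the channel is much wider than the soliton. Izdebskaya {\em et al.}~\cite{Izd} showed experimentally that it carries the six Hermite-like profiles H$_{mn}$ with $m+n\le2$, each in its own bounded interval of powers. They ascribed the upper edges to mixing among a growing number of modes. Vortex beams can be trapped as well~\cite{vortex}. Theory has mainly addressed the soliton itself, through the parabolic approximation and its corrections~\cite{parabolic}, models with saturation~\cite{saturation}, and existence proofs~\cite{existence}. A parabolic well, however, has infinitely many modes. To our knowledge, neither the actual mode number nor the power dependence of the mixing has been derived.

In this Letter we derive both. We first bound the mode number at arbitrary power. We then find its exact asymptotics, together with the modes of every fixed order, from weak reorientation up to full saturation. The resulting windows of low mixing are nested around one common optimal power. Finally, we show that H$_{20}$ and H$_{02}$ are not modes of the limiting guide. All results are analytical and refer to the following model.

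We take the geometry of Ref.~\onlinecite{Izd} and measure lengths in units of the cell thickness $L$. The liquid crystal fills $|y|<1/2$, and its director makes the angle $\pi/4+\psi$ with $z$. We assume lossless scalar propagation, a single elastic constant $K$, and slides matched to the unperturbed index $n$. The pump $u$ and the weak signal $v$, with wavelengths $\lambda_{1,2}$ and wavenumbers $k_{1,2}$, obey
\begin{subequations}\label{model}
\begin{align}
&2ik_1u_z+\Delta u+\kappa F(\psi)u=0,\\
&-\Delta\psi=pF'(\psi)|u|^2\quad(|y|<1/2),\label{director}\\
&2ik_2v_z+\Delta v+\sigma\kappa F(\psi)v=0.
\end{align}
\end{subequations}
Here $\Delta$ acts on ${\bf r}=(x,y)$, $F=\frac12\sin2\psi$, $\int|u|^2=1$, and $\psi=0$ for $|y|\ge1/2$. The parameters are
\[
\kappa=\varepsilon_a\Big(\frac{2\pi L}{\lambda_1}\Big)^2,\quad
p=\frac{\varepsilon_aP}{2nc_0K},\quad g=\kappa p,
\]
with $P$ the pump power, $\varepsilon_a$ the optical anisotropy and $c_0$ the speed of light. The number $\sigma>0$ is fixed, and equals $(\lambda_1/\lambda_2)^2$ in the absence of dispersion.

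We continue $F$ as $\psi$ for $\psi<0$ and as $1/2$ for $\psi>\pi/4$, so that $0\le F'\le1$ and $-2\le F''\le0$. This does not alter the physics, since the unique solution of Eq.~(\ref{director}) lies in $[0,\pi/4]$ by the maximum principle. Let $N[V]$ count the negative eigenvalues of $-\Delta-V$ in the plane. The number of guided modes $v_je^{i\beta_jz}$ is $N=N[\sigma\kappa F(\psi)]$.

By a nematicon we mean a minimizer of
\begin{equation}\label{energy}
E=\int\Big[|\nabla u|^2-\kappa F(\psi)|u|^2+\frac{\kappa}{2p}|\nabla\psi|^2\Big]
\end{equation}
with $u$ and $\psi$ nonnegative, even, and nonincreasing in $|x|$ and $|y|$. It exists whenever $\inf E<0$, by the usual rearrangement argument (cf. Ref.~\onlinecite{existence}). Indeed, Steiner symmetrization does not raise $E$, and $F\le1/2$ bounds a minimizing sequence in $H^1$. Monotonicity and the trace inequality on $y=0$ give $\psi^2\le C/|x|$, so the coupling term passes to the weak limit. The limit has $\|u\|_2=1$, since otherwise normalizing it would lower $E$. It solves $\Delta u+\kappa F(\psi)u=\mu u$ with $\mu\ge-E>0$.

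We will need the Dirichlet Green function of the cell, extended by zero. With $\xi=x-x'$ and $\zeta_\pm=\frac\pi2[\xi+i(y\pm y')]$, it is
\[
G=\frac1{2\pi}\ln\Big|\frac{\cosh\zeta_+}{\sinh\zeta_-}\Big|
=\frac1{4\pi}\ln\Big(1+\frac{\cos\pi y\cos\pi y'}{|\sinh\zeta_-|^2}\Big).
\]
Writing $d=|{\bf r}-{\bf r}'|$, we have
\begin{subequations}
\begin{align}
&G\le\frac1{4\pi}\ln\Big(1+\frac4{\pi^2d^2}\Big),\label{Ga}\\
&G\le\Gamma(\xi)=\sum_{m=1,3,\dots}\frac{e^{-m\pi|\xi|}}{m\pi},\label{Gb}\\
&0\le-\xi\,\partial_xG\le\frac1{2\pi},\qquad|\nabla G|\le\frac1{2d}.\label{Gc}
\end{align}
\end{subequations}
The first bound follows from $\cos\pi y\cos\pi y'\le\cos^2({\rm Im}\,\zeta_-)$. Both $G$ and $-\xi\partial_xG$ are largest at $y=y'=0$, where they equal $\Gamma$ and $\xi/(2\sinh\pi\xi)$. Lastly, $|\nabla G|=\cos\pi y'/|4\cosh\zeta_+\sinh\zeta_-|$, with $|\cosh\zeta_+|\ge\frac12\cos\pi y'$ and $|\sinh\zeta_-|\ge d$. Solving the Poisson equation with a uniform source also gives the sum rule
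\begin{equation}\label{sum}
\int G({\bf r},{\bf r}')\,d{\bf r}=\tfrac18(1-4y'^2),\quad|y'|<\tfrac12.
\end{equation}

Our first result involves no limit. Let $\psi_m=\max\psi$, and let $\langle\cdot\rangle$ denote an average with weight $|u|^2$. {\em At every power, and for every pump profile in $H^1$ with finite second moments,}
\begin{subequations}\label{bounds}
\begin{align}
N&\ge\frac{\sigma g}{64\pi}\,\frac{\sin4\psi_m}{4\psi_m}\,\big(1-4\langle y^2\rangle\big),\label{lower}\\
N&\le1+\frac{\sigma g}{8\pi}+\sqrt{\frac{\sigma g}2}\Big(\frac16+\langle x^2\rangle\Big)^{1/4}.\label{upper}
\end{align}
\end{subequations}
{\em If the pump is a nematicon, then also}
\begin{equation}\label{apriori}
g\ge\frac{2\pi}{\langle x^2\rangle},\qquad
\psi_m\le\frac p{4\pi}\Big[1+\ln\Big(1+\frac\kappa7\Big)\Big].
\end{equation}

For the lower bound we use the theorem of Karpukhin {\em et al.}~\cite{KNPP}: for any smooth metric on the sphere, the $k$th nonzero Laplace eigenvalue times the area is at most $8\pi k$. By a known argument~\cite{GNS} it implies $N[V]\ge\int V/8\pi$ for continuous $V\ge0$. To see this, fix an integer $k\ge0$ with $8\pi k<\int V$, and a smooth compactly supported $0\le V_1\le V$ with the same property. Project the metric $V_1|d{\bf r}|^2$ stereographically and add a vanishing multiple of the round metric. The Dirichlet integral is conformally invariant, so in the limit we obtain a $(k+1)$-dimensional space on which $\int|\nabla f|^2<\int V_1f^2$. The pole has zero capacity, hence $N[V]\ge k+1$. Now $F(\psi)\ge\psi\sin(2\psi_m)/2\psi_m$, while Eq.~(\ref{sum}) gives
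\[
\int\psi\ge\frac p8\cos2\psi_m\,\big(1-4\langle y^2\rangle\big).
\]
These inequalities prove Eq.~(\ref{lower}).

For the upper bound, Eq.~(\ref{Gb}) shows that $\sigma\kappa F(\psi)$ does not exceed $W(x)=\sigma g\int\Gamma(x-x')|u({\bf r}')|^2d{\bf r}'$. Its moments are $\int W dx=\sigma g/4$ and $\int x^2Wdx=\frac14\sigma g(\frac16+\langle x^2\rangle)$. Inserting Neumann conditions at the slides can only increase $N$. The eigenvalues inside the cell then become $m^2\pi^2-\nu_i^2$, $m=0,1,\dots$, where $-\nu_i^2$ are those of $-\partial_x^2-W$. Thus $N\le\sum_i(1+\nu_i/\pi)$. For $W\ge0$ one has $\sum_i\nu_i\le\frac12\int W$~\cite{HLT}, and the number of terms is at most $1+\sqrt2(\int W\int x^2W)^{1/4}$~\cite{CKMW}. This proves Eq.~(\ref{upper}). A similar summation was used for radial potentials in Ref.~\onlinecite{CKMW}.

For a nematicon, put $\tau=F'(\psi)u^2\le u^2$. The virial identity in $x$ and Eq.~(\ref{Gc}) yield
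\[
2\int u_x^2=-\frac g2\iint\tau({\bf r})\,\xi\partial_xG\,\tau({\bf r}')\le\frac g{4\pi}.
\]
The uncertainty relation $4\langle x^2\rangle\int u_x^2\ge1$ gives the first part of Eq.~(\ref{apriori}). Since $F\le1/2$ and $\mu>0$, we have $u\le e^{t\kappa/2}e^{t\Delta}u$ for $t>0$. Taking $t=1/\kappa$ gives $u^2\le M=e\kappa/8\pi$. The integral of the right side of Eq.~(\ref{Ga}) against such a density is largest when the density fills a disk of area $1/M$. Hence $\psi_m\le(p/4\pi)[1+\ln(1+4M/\pi)]$, which implies the second part.

We now turn to the thick-cell limit
\begin{equation}\label{limit}
p\to0,\qquad g=\kappa p\to\infty,
\end{equation}
and write $\simeq$ when a ratio tends to one. Small $p$ does not mean weak reorientation, because the response carries a large logarithm. Define $\psi_*\in(0,\pi/4)$, $c$ and $h$ by
\begin{equation}\label{star}
\psi_*=\frac{pc}{4\pi}\ln h,\qquad c=\cos2\psi_*,\qquad h=gc^2.
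\end{equation}
Where it is positive, the right side of the first equation decreases with $\psi_*$ and increases with $p$. For $g>1$ the root is therefore unique and grows with $p$. Moreover $h\to\infty$, because a bounded $h$ would force both $c\to0$ and $\psi_*\to0$.

Let $U_*({\bf R})$ be the centered positive solution of
\begin{equation}\label{choq}
-\Delta U_*+\frac1{2\pi}\big(\ln|\cdot|*U_*^2\big)U_*+\omega U_*=0
\end{equation}
with $\int U_*^2=1$, in the space $\mathcal X$ of $H^1$ functions with $\int\ln(1+R)U^2<\infty$. For each $\omega>0$ the positive solution in $\mathcal X$ is unique up to translation, radial, and strictly decreasing~\cite{unique}. The scaling $U\mapsto t^2U(t{\bf R})$ takes any $\omega$ to $1$ and multiplies $\int U^2$ by $t^2$, so the normalized solution is unique too. It creates the well
\[
\Phi({\bf R})=\frac1{2\pi}\int\ln\frac{|{\bf R}-{\bf R}'|}{R'}\,U_*^2({\bf R}')\,d{\bf R}',
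\]
which grows logarithmically. Let $e_0<e_1\le\dots$ be the eigenvalues of $-\Delta+\sigma\Phi$. They depend on $\sigma$ alone.

Our main result is the following. {\em In the limit (\ref{limit}) a nematicon exists, and $U({\bf R})=h^{-1/2}u({\bf R}/\sqrt h)$ tends to $U_*$ in $H^1$. Its width $w=\|\nabla u\|_2^{-1}$ obeys $w^2\simeq8\pi/h$, the rotation on the axis is $\psi(0)\simeq\psi_*$, and}
\begin{equation}\label{law}
N\simeq\frac{\sigma\kappa p}{32\pi}\cos2\psi_*\simeq\frac{\sigma}{4w^2\cos2\psi_*}.
\end{equation}
{\em Each mode of fixed index $j$ is guided. After the same rescaling it approaches the eigenspace of $e_j$ and is bounded by $C_je^{-R}$. For $j\ge1$,}
\begin{equation}\label{levels}
2k_2(\beta_0-\beta_j)\simeq h\,(e_j-e_0).
\end{equation}

We start the proof with the soliton. Write $\psi=pc\varphi$, and let $D(\psi)=F(\psi_*)+c(\psi-\psi_*)-F(\psi)$ be the gap between $F$ and its tangent. Since $0\le D''\le2$ and $D(\psi_*)=D'(\psi_*)=0$,
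\begin{equation}\label{gap}
\tfrac14[F'(\psi)-c]^2\le D(\psi)\le(\psi-\psi_*)^2.
\end{equation}
The left inequality comes from $0\le D(\psi-D'/2)\le D-D'^2/4$. Completing the square in Eq.~(\ref{energy}) gives the identity
\begin{align}
\frac Eh+B={}&J_h[U]+\frac12\int|\nabla(\varphi-Gu^2)|^2\nonumber\\
&+\frac1{pc^2}\int D(\psi)u^2,\label{split}
\end{align}
where $Gu^2=\int G({\bf r},{\bf r}')u^2({\bf r}')d{\bf r}'$ and
\begin{align*}
J_h[U]&=\int|\nabla U|^2+\frac12\iint\Lambda_hU^2({\bf R})U^2({\bf R}'),\\
\Lambda_h&=\frac1{4\pi}\ln\frac{4h}{\pi^2}-G\Big(\frac{\bf R}{\sqrt h},\frac{{\bf R}'}{\sqrt h}\Big),\\
B&=\frac\kappa h[F(\psi_*)-c\psi_*]+\frac1{8\pi}\ln\frac{4h}{\pi^2}.
\end{align*}
The first term of $B$ is nonnegative by concavity, so $B\to\infty$. With $S=|{\bf R}-{\bf R}'|$, the explicit form of $G$ shows that $\Lambda_h-(\ln S)/2\pi\to0$ uniformly on bounded sets. Denote by $J$ the functional with this limiting kernel.

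Take a fixed smooth, normalized, compactly supported $U$ and $\varphi=Gu^2$ as a trial pair. On its support $\varphi=(\ln h)/4\pi+O(1)$, so $\psi-\psi_*=O(pc)$ by Eq.~(\ref{star}). By Eq.~(\ref{gap}) the last term of Eq.~(\ref{split}) is then $O(p)$. Thus $\inf E<0$ and the nematicon exists. Such trial functions are dense in $\mathcal X$, so for the nematicon the right side of Eq.~(\ref{split}) is at most $\inf J+o(1)$.

For a matching lower bound, Eq.~(\ref{Ga}) gives, at large $h$,
\begin{equation}\label{kernel}
4\pi\Lambda_h\ge-\ln\Big(\frac1{S^2}+\frac{\pi^2}{4h}\Big)\ge-\ell(S),
\end{equation}
where $\ell=\ln(1+S^{-2})$ is square integrable. The Cauchy--Schwarz and Gagliardo--Nirenberg inequalities give $\iint\ell U^2U^2\le\|\ell\|_2\|U\|_4^2\le C\|\nabla U\|_2$. Hence $U$ is bounded in $H^1$, and the positive part of $\Lambda_h$ makes a bounded contribution to $J_h$.

No power escapes to infinity. Indeed, $U$ is even and one of the two distances $|{\bf R}\pm{\bf R}'|$ is at least $R$. Pairs with $S>A$ therefore have weight at least $\frac12\int_{R>A}U^2$, and Eq.~(\ref{kernel}) yields $\limsup\int_{R>A}U^2\le C/\ln A$ for large $A$. A subsequence thus converges weakly in $H^1$ and strongly in every $L^q$, $2\le q<\infty$.

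Fatou's lemma for the nonnegative kernel $\Lambda_h+\ell/4\pi$, with continuity of the $\ell$ term, shows that $J$ of the limit is at most $\liminf J_h[U]$. The limit therefore lies in $\mathcal X$ and minimizes $J$. It solves Eq.~(\ref{choq}), so it is $U_*$, and the whole family converges. The upper and lower bounds now coincide. Consequently $\|\nabla U\|_2\to\|\nabla U_*\|_2$, and the last two terms of Eq.~(\ref{split}) tend to zero. Stationarity of $J$ under dilations gives $\|\nabla U_*\|_2^2=1/8\pi$, which is the formula for $w$. From Eq.~(\ref{gap}) we also obtain
\begin{equation}\label{slope}
\int[F'(\psi)/c-1]^2u^2=o(p).
\end{equation}

Next we find the core of the guide. We have $\varphi=G\rho$ with $\rho=F'(\psi)u^2/c$. By Eq.~(\ref{slope}) and H\"older's inequality, the rescaled source $h^{-1}\rho({\bf R}/\sqrt h)$ tends to $U_*^2$ in $L^1$ and in $L^{4/3}$. With Eq.~(\ref{kernel}) and the local limit of $\Lambda_h$, this gives $\varphi(0)\simeq(\ln h)/4\pi$, that is, $\psi(0)\simeq\psi_*$. It also gives
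\[
\varphi(0)-\varphi({\bf R}/\sqrt h)\to\Phi({\bf R})
\]
uniformly for $R\le A$. Here sources with $R'<A'$ pass to the limit because the logarithm is locally in $L^4$. By Eq.~(\ref{Gc}), the others contribute $O(A/A')$ when $A'>2A$.

On the disk $R\le A$ the angle $\psi$ thus varies by $O(pc)$, and $F'(\psi)/c$ by $O(p)$. Equation~(\ref{slope}) then forces $F'(\psi)/c\to1$ uniformly there. It follows that
\[
\Phi_h({\bf R})\equiv\frac\kappa h\big[F(\psi(0))-F(\psi({\bf R}/\sqrt h))\big]\to\Phi({\bf R})
\]
locally uniformly. Up to an additive constant, the signal operator is $h(-\Delta_{\bf R}+\sigma\Phi_h)$.

The function $\Phi_h$ is nonnegative and nondecreasing along rays, so it eventually exceeds any given constant outside a fixed disk. Normalized states of bounded energy are therefore precompact in $L^2$. The min-max principle gives convergence of each eigenvalue to $e_j$, and of the eigenfunctions along subsequences. This proves Eq.~(\ref{levels}). Outside a fixed disk we have $\Delta_{\bf R}|v_j|\ge|v_j|$, and inside it elliptic estimates bound the rescaled mode uniformly. Comparison with $e^{-R}$ gives the stated decay. The same decay holds for $U$, which is the fundamental mode at $\sigma=1$.

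It remains to count the modes, most of which extend far beyond the core. Put $G_0=G(\cdot,0)$ and $\|f\|_*=\|(1+r^2)f\|_2$. The map ${\bf r}'\mapsto G(\cdot,{\bf r}')$ is continuous at the origin in this norm, and its norm is at most $C(1+x'^2)$ by Eq.~(\ref{Gb}). The source $\rho$ concentrates at the origin with mass tending to one. Also $\int x^2\rho\le C\langle x^4\rangle^{1/2}\to0$, by Eq.~(\ref{slope}) and the decay of $U$. Hence $\|\varphi-G_0\|_*\to0$. Since $|F'|\le1$, $F'(0)=1$ and $pc\to0$, dominated convergence gives
\begin{equation}\label{far}
\Big\|\frac{\kappa F(\psi)}{gc}-G_0\Big\|_*=\Big\|\frac{F(pc\varphi)}{pc}-G_0\Big\|_*\to0.
\end{equation}

For $V\ge0$ with $\|V\|_*<\infty$, classical results~\cite{Birman} give $N[V]\le1+C\|V\|_*$ and the Weyl law $N[tV]/t\to\int V/4\pi$ as $t\to\infty$. Splitting the Laplacian shows that, for $0<\eta<1$,
\[
N[V_1+V_2]\le N[V_1/(1-\eta)]+N[|V_2|/\eta].
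\]
Set $t=\sigma gc\ge\sigma h$. Applying this inequality in both directions and using Eq.~(\ref{far}), we find
\[
N[(1-\eta)tG_0]-o(t)\le N\le N[tG_0/(1-\eta)]+o(t).
\]
Since $\int G_0=1/8$ and $\eta$ is arbitrary, $N\simeq t/32\pi$. This proves Eq.~(\ref{law}) and completes the proof.

Equations~(\ref{star}) and (\ref{law}) have two simple limits:
\[
N\simeq\begin{cases}\sigma\kappa p/32\pi,&p\ln\kappa\to0,\\[2pt]
\pi\sigma\kappa/(32\ln\kappa),&p\ln\kappa\to\infty.\end{cases}
\]
In the first, $c\to1$ and the capacity is proportional to $PL^2$. In the second, $\psi_*\to\pi/4$, and $\ln h\simeq\ln\kappa$ because $\kappa(4\pi\psi_*/\ln h)^2\le h\le\kappa$. The capacity then reaches a plateau.

We can now examine mode mixing. We describe a wandering guide by prescribed walk-off angles, replacing $\partial_z$ with $\partial_z+\delta_{1,2}(z)\partial_x$ for the pump and the signal. The cell is invariant along $x$, so a nematicon displaced by $\int\delta_1dz$ still solves Eqs.~(\ref{model}) exactly. In its frame, put $\alpha=\delta_2-\delta_1$ and $v=e^{-ik_2\alpha x}\tilde v$. Up to an overall phase,
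\[
i\tilde v_z=-\frac1{2k_2}[\Delta+\sigma\kappa F(\psi)]\tilde v-k_2\alpha'(z)\,x\,\tilde v.
\]
Choose normalized modes of definite parity in $x$ and $y$, and launch $\tilde v=v_j$. Let $\Theta=\int|\alpha'|dz$. {\em At any power and distance, the fraction $\mathcal P_j$ of the signal that has left this mode obeys}
\begin{equation}\label{mix}
\mathcal P_j\le\chi_j\Theta^2,\qquad\chi_j=k_2^2\int x^2|v_j|^2,
\end{equation}
{\em and the coefficient $\chi_j$ cannot be lowered.}

The argument is that of Mandelstam and Tamm~\cite{MT}. By parity $xv_j$ is orthogonal to $v_j$, so $k_2|\int xv_j^*\tilde v|\le(\chi_j\mathcal P_j)^{1/2}$. The evolution equation then gives $|\mathcal P_j'|\le2|\alpha'|(\chi_j\mathcal P_j)^{1/2}$, which integrates to Eq.~(\ref{mix}). An abrupt step of $\alpha$ multiplies $\tilde v$ by $e^{ik_2\Theta x}$ and produces $\mathcal P_j=\chi_j\Theta^2+O(\Theta^4)$, which proves sharpness.

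The mode number does not enter Eq.~(\ref{mix}). By the main result, $h\chi_j/k_2^2$ stays between two positive constants. Suppose that $e_j$ is simple within its parity class, as it always is for H$_{00}$, H$_{10}$, H$_{01}$ and H$_{11}$. Then
\begin{equation}\label{opt}
\chi_j\simeq\frac{k_2^2X_j^2}h,\qquad h\ln h=4\pi\kappa\,\psi_*\cos2\psi_*,
\end{equation}
where $X_j^2$ is the second moment of the limiting mode along $x$. The second relation is a rearrangement of Eq.~(\ref{star}).

Before saturation the worst-case mixing thus falls as $1/P$, although $N$ grows as $P$. The function $\psi_*\cos2\psi_*$ has a single maximum, at
\begin{equation}\label{angle}
2\psi_*\tan2\psi_*=1,\qquad\psi_*\approx0.430\approx24.6^\circ.
\end{equation}
There the level spacings (\ref{levels}) peak and all the coefficients (\ref{opt}) are smallest. This angle is independent of the mode, the wavelengths and the material constants.

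To leading order, a tolerance on $\chi_j$ is a condition $h\ge h_j$ with $h_j\propto X_j^2$. When it can be met, it selects a bounded interval of powers. These intervals are nested, they are narrower for wider modes, and they all contain the point (\ref{angle}). If $h_j$ is a fixed fraction of $\max h$, both edges have $p$ of order $1/\ln\kappa$ and lie within the regime (\ref{limit}).

A fixed input beam $v_{\rm in}$ imposes an additional window. The decay estimate gives $\|v_j\|_1\le Ch^{-1/2}$ and $\|v_j\|_\infty\le Ch^{1/2}$, so
\begin{equation}\label{launch}
\Big|\int v_j^*v_{\rm in}\Big|^2\le C\min\big(h\|v_{\rm in}\|_1^2,\ \|v_{\rm in}\|_\infty^2/h\big),
\end{equation}
with $C$ depending on $j$. The mode is poorly excited when it is much wider or much narrower than the input. Launching the limiting mode profile with its size scaled as $h^{-1/2}$ removes this restriction.

Finally, we consider the second-order modes. The limiting well is circular, so at any fixed order the slides distinguish $x$ from $y$ only beyond leading order. The well is not parabolic, however. Let $e$ belong to the first excited radial mode, LP$_{02}$, and $e'$ to the lowest mode of angular momentum two, LP$_{21}$. A parabola would give $e=e'$. {\em For the nematicon well, $e<e'$ at every $\sigma>0$.} This is an ordering of the type found by Baumgartner, Grosse and Martin~\cite{BGM}, and we give a direct planar proof.

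In the variable $s=R^2$, the quantity $4\,d\Phi/ds$ is the mean of $U_*^2$ over the disk of radius $R$, which strictly decreases. Thus $q=(e-\sigma\Phi)/4$ is strictly convex and $q-sq'$ is strictly decreasing. The LP$_{02}$ profile solves $sf''+f'+qf=0$ and has one node $s_0$. Take $f(0)>0$ and define
\[
\mathcal L=\partial_ss\partial_s-1/s+q,\qquad f_1=f'+\gamma f,
\]
with $\gamma=q(s_0)-s_0q'(s_0)$. Differentiating the equation for $f$ gives
\begin{equation}\label{sub}
\mathcal Lf_1=(q-sq'-\gamma)f/s>0\quad(s\ne s_0).
\end{equation}
Also $f_1(0)=[\gamma-q(0)]f(0)<0$ and $f_1(s_0)=f'(s_0)<0$, so $f_+=\max(f_1,0)$ vanishes near $0$ and $s_0$. Multiplying Eq.~(\ref{sub}) by $f_+$ and integrating yields
\[
\int(sf_+'^2-qf_+^2)\,ds+\int\frac{f_+^2}s\,ds\le0.
\]
The first integral is nonnegative, because $|f|$ is the ground state on each side of $s_0$. Hence $f_1\le0$. The LP$_{21}$ profile $f_2>0$ satisfies $\mathcal Lf_2=\frac14(e-e')f_2$. Therefore $\frac14(e-e')\int f_1f_2\,ds=\int f_2\mathcal Lf_1\,ds>0$, which gives $e<e'$.

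The three-lobed patterns H$_{20}$ and H$_{02}$ correspond to the combinations $f\mp f_2\cos2\theta$, where $\theta$ is the polar angle. They are consequently not stationary. Each turns into the other after a distance $z\simeq2\pi k_2/[h(e'-e)]$, whereas H$_{11}$ keeps its shape.

For orientation, take $L=100\,\mu$m, $\lambda_1=532$~nm and $\lambda_2=633$~nm as in Ref.~\onlinecite{Izd}, with the representative values $\varepsilon_a=0.48$, $n=1.6$ and $K=10$~pN. Then $\kappa\approx6.7\times10^5$, $\sigma\approx0.71$ and $p\approx P/(20\,\text{mW})$. A Gaussian with the reported half-width of about $6\,\mu$m has $\langle x^2\rangle=\langle y^2\rangle\approx0.0026$. Already at $0.9$~mW, Eqs.~(\ref{lower}) and (\ref{apriori}) give more than 100 modes. Replacing $g$ by the more cautious value $2\pi/\langle x^2\rangle$ still gives at least nine. At $3$~mW we have $\psi_m\le0.15$, well below the angle (\ref{angle}).

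Within the model, then, the observed lower edges are not modal cutoffs, and the upper edges are not set by saturation. The launch mismatch (\ref{launch}) is one possible cause of both. We do not claim a quantitative fit: the measured width is about three times the lossless value, and breathing, heating and elastic anisotropy are outside our analysis. Nor have we estimated the rate of convergence in the limit (\ref{limit}). For this cell the optimum falls at $p\approx0.7$, so the corresponding power, of order $10$~mW, is only indicative.

In conclusion, we have bounded the number of nematicon-guided modes at all powers and found its exact thick-cell law, including saturation. Modes of any fixed order become guided, and their growing number does not increase the mixing caused by walk-off variations. Saturation closes their windows of low mixing around a common optimum. The $PL^2$ scaling of the capacity and the periodic exchange between H$_{20}$ and H$_{02}$ are open to experimental test.

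\end{document}
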